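\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\Pf}{\noindent{\it Proof.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}

\title{\bf On a Short Derivation of the Gauss--Givental\\ Representation of the Toda Wave Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Gerasimov, Kharchev, Lebedev and Oblezin that Givental's integral for the open Toda wave function is a Whittaker matrix element of the principal series of $U(\gl(N))$. A rectangular bidiagonal matrix can be completed to an upper triangular matrix by a last row, and to a lower triangular one by a first row. We read both Whittaker vectors off from this observation. The proof uses no formulas for the generators, no evaluation of minors and no results on total positivity.
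\end{abstract}

\section{Introduction}

The open quantum Toda chain with $N$ particles has the quadratic Hamiltonian
\begin{equation}\label{H}
H=-\frac{\hbar^2}{2}\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+\sum_{i=1}^{N-1}e^{x_i-x_{i+1}} .
\end{equation}
Givental \cite{Gi}, and for general eigenvalues Joe and Kim \cite{JK}, wrote a common eigenfunction of $H$ and the higher Hamiltonians as an integral over triangular arrays $T_{k,i}$, $1\le i\le k\le N$, with fixed row $T_{N,i}=x_i$. Put
\begin{equation}\label{yz}
y_{k,i}=e^{T_{k,i}-T_{k+1,i+1}},\qquad z_{k,i}=e^{T_{k+1,i}-T_{k,i}},\qquad S_k=\sum_{i=1}^kT_{k,i},\qquad S_0=0 .
\end{equation}
Sums and products over $k,i$ will run over $1\le i\le k\le N-1$. With $m=N(N-1)/2$ and $dT=\prod_{k,i}dT_{k,i}$ the integral reads
\begin{equation}\label{Giv}
\Psi_\lambda(x)=\int_{\RR^m}\exp\frac1\hbar\Big\{\imath\sum_{k=1}^N\lambda_k(S_k-S_{k-1})-\sum_{k,i}(y_{k,i}+z_{k,i})\Big\}\,dT .
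\end{equation}

In Kostant's approach \cite{Ko1}, \cite{Ko2} a Toda wave function is a matrix element between two Whittaker vectors. Gerasimov, Kharchev, Lebedev and Oblezin \cite[Theorem 3.1]{GKLO} showed that this matrix element is given by (\ref{Giv}) when the principal series is realized on totally positive unipotent matrices. Their theorem allows arbitrary non-singular Whittaker characters.

The main difficulty is to find the left Whittaker vector in the variables $T_{k,i}$, and two ways of doing so are known. The first, used in \cite{GKLO}, computes the generators of $\gl(N)$ as differential operators and solves the Whittaker equations by recursive conjugations. The second expresses the vector through minors \cite{GKMMMO} and evaluates them in a factorized parameterization \cite{BFZ}; see \cite[Section 3.3]{GKLO} and \cite{GLO}. A version of the second way for all semisimple groups is due to Rietsch \cite{Ri2} and Lam \cite{La}, and a probabilistic treatment to Chhaibi \cite{Ch}. The differential equations for (\ref{Giv}) can also be checked directly, as in \cite{Gi}, \cite{JK} and \cite[Section 4.2]{GKLO}, but this alone does not identify the integral with the matrix element.

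In this note both calculations are replaced by the identity
\begin{equation}\label{scalar}
\big(1,\;y_{k,i}\big)\begin{pmatrix}e^{T_{k+1,i}}&0\\0&e^{T_{k+1,i+1}}\end{pmatrix}=e^{T_{k,i}}\big(z_{k,i},\;1\big),
\end{equation}
which is immediate from (\ref{yz}). It shows that the upper triangular matrix built from the $y_{k,i}$ and the lower triangular matrix built from the $z_{k,i}$ define the same flag. Each Whittaker vector is then a character of a unipotent group, evaluated on one of the two matrices.

Section 2 contains this comparison and the definition of the representation. In Section 3 we obtain the theorem of \cite{GKLO} and say which ingredients come from earlier work. Section 4 has closing remarks. The invariant measure is treated in Appendix A and the integration contour in Appendix B. The proof assumes only two textbook facts of representation theory: the Poincar\'e--Birkhoff--Witt theorem, and the fact that the center of $U(\gl(N))$ acts on a principal series by scalars.

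\section{Representation of $U(\gl(N))$ in Givental variables}

Let $e_{i,j}$ be the matrix units. In $G=GL(N,\RR)$ let $N_+$ and $N_-$ be the upper and lower unipotent subgroups, and let $B_-$ consist of the lower triangular matrices with positive diagonal.

\subsection{Two matrices with the same flag}

For real $T$ consider the bidiagonal matrices of size $k+1$
\[
Y_k=1+\sum_{i=1}^ky_{k,i}\,e_{i,i+1},\qquad Z_k=1+\sum_{i=1}^kz_{k,i}\,e_{i+1,i}.
\]
Define unipotent $k\times k$ matrices $u_k$, $n_k$ by $u_1=n_1=1$ and
\begin{equation}\label{rec}
u_{k+1}=\begin{pmatrix}u_k&0\\0&1\end{pmatrix}Y_k,\qquad
n_{k+1}=\begin{pmatrix}1&0\\0&n_k\end{pmatrix}Z_k .
\end{equation}
We also need the $k\times k$ matrices $D_k=\diag(e^{T_{k,1}},\ldots,e^{T_{k,k}})$ and $w_k=\sum_{i=1}^k(-1)^{i-1}e_{i,k+1-i}$. Note that $\det w_k=1$.

\begin{prop}\label{key}
For $1\le k\le N$ one has
\begin{equation}\label{fact}
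u_kD_k=b_k\,w_k\,n_k,
\end{equation}
where $b_k$ is lower triangular with diagonal entries $e^{S_1-S_0},\ldots,e^{S_k-S_{k-1}}$.
\end{prop}

\Pf Take (\ref{fact}) as the definition of $b_k$. The case $k=1$ is trivial. Let $Y_k'$ be $Y_k$ without its last row, and let $Z_k'$ be $Z_k$ without its first row. Read row by row, (\ref{scalar}) says that $Y'_kD_{k+1}=D_kZ'_k$. Hence the first $k$ rows of $u_{k+1}D_{k+1}$ are
\[
u_kY'_kD_{k+1}=u_kD_kZ'_k=b_k\cdot w_kn_kZ'_k .
\]
The first $k$ rows of $w_{k+1}$ are $(0\,|\,w_k)$, so $w_kn_kZ_k'$ consists of the first $k$ rows of $w_{k+1}n_{k+1}$. Therefore the first $k$ rows of $b_{k+1}$ are $(b_k\,|\,0)$. By induction $b_{k+1}$ is lower triangular, and its last diagonal entry is $\det b_{k+1}/\det b_k=e^{S_{k+1}-S_k}$.
\QED

From now on we set $T_{N,i}=0$, unless stated otherwise, and drop the index $N$ from the matrices. Thus $T\in\RR^m$ and $u=bwn$. The entries next to the diagonal add when unipotent triangular matrices are multiplied, so (\ref{rec}) gives
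\begin{equation}\label{adj}
u_{j,j+1}=\sum_{k=j}^{N-1}y_{k,j},\qquad n_{j+1,j}=\sum_{k+1-i=N-j}z_{k,i}.
\end{equation}

\subsection{The principal series}

The matrix $u=u(T)$ is the parameterization of totally positive unipotent matrices used in \cite[Section 2]{GKLO}. We need only that $T\mapsto u(T)$ is a local diffeomorphism to $N_+$, which follows from part (i) of Proposition \ref{meas} below.

For $\mu\in\CC^N$ put $\chi_\mu(b)=\prod_i b_{ii}^{\mu_i}$. A function $f(T)$ extends locally to $G$ by the rule $f(b'u(T))=\chi_\mu(b')f(T)$, $b'\in B_-$. As in \cite{GKLO}, the Gauss--Givental representation $\pi_\mu$ is defined by right translations:
\begin{equation}\label{def}
\pi_\mu(X)f(T)=\frac{d}{d\epsilon}f\big(u(T)e^{\epsilon X}\big)\Big|_{\epsilon=0},\qquad X\in\gl(N,\RR).
\end{equation}
For $e^x=\diag(e^{x_1},\ldots,e^{x_N})$, $x\in\RR^N$, the same rule gives
\begin{equation}\label{torus}
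\pi_\mu(e^{-x})f(u)=e^{-\mu\cdot x}f(e^xue^{-x}).
\end{equation}
Here the conjugation multiplies $y_{k,i}$ by $e^{x_i-x_{i+1}}$, so it is a real translation of $T$.

Let $\CL$ be the ring of Laurent polynomials in the $e^{T_{k,i}}$, and put
\[
\rho_i=\tfrac12(N-2i+1),\qquad \omega=e^{S_1+\cdots+S_{N-1}}\,dT .
\]

\begin{prop}\label{meas}
{\rm (i)} The invariant volume form $\bigwedge_{i<j}(du\,u^{-1})_{i,j}$ of $N_+$ equals $\pm\omega$.

{\rm (ii)} $\pi_\mu(X)=v_X+\sum_i\mu_i\,(uXu^{-1})_{i,i}$, where $v_X$ is a real vector field, independent of $\mu$, with coefficients in $\CL$.

{\rm (iii)} For every function $F$ one has $(\pi_{-2\rho}(X)F)\,\omega=d(F\,\iota_{v_X}\omega)$.
\end{prop}
We prove this in Appendix A. By (ii) the operators also act on entire functions of $T\in\CC^m$. Identities between such functions need only be checked for real $T$.

\section{Integral formula for the wave function}

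Fix $\lambda\in\RR^N$, $\hbar>0$ and non-zero complex numbers $\xi_R^{(j)},\xi_L^{(j)}$, $1\le j\le N-1$. Put $\mu=-\imath\lambda/\hbar-\rho$ and $\pi=\pi_\mu$.

\subsection{Whittaker vectors and their pairing}

\begin{prop}\label{Whit}
The functions
\begin{equation}\label{psi}
\psi_R=\exp\Big\{\sum_{k,i}\xi_R^{(i)}y_{k,i}\Big\},\qquad
\psi_L=\exp\Big\{\sum_{k=1}^N\mu_k(S_k-S_{k-1})+\sum_{k,i}\xi_L^{(k+1-i)}z_{k,i}\Big\}
\end{equation}
satisfy $\pi(e_{j,j+1})\psi_R=\xi_R^{(j)}\psi_R$ and $\pi(e_{j+1,j})\psi_L=\xi_L^{(N-j)}\psi_L$ for $1\le j\le N-1$.
\end{prop}

\Pf Since $wN_-w^{-1}=N_+$, both $B_-N_+$ and $B_-wN_-$ are open in $G$, and their elements factor uniquely. Define functions on these two sets by
\[
b'u'\mapsto\chi_\mu(b')\exp\sum_j\xi_R^{(j)}u'_{j,j+1},\qquad
b'wn'\mapsto\chi_\mu(b')\exp\sum_j\xi_L^{(N-j)}n'_{j+1,j}.
\]
Both transform by $\chi_\mu$ on the left. On the right they transform by characters of $N_+$ and $N_-$ respectively, which gives the stated equations. By Proposition \ref{key} and (\ref{adj}), their values at $u=bwn$ are (\ref{psi}).
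\QED

According to (\ref{torus}),
\begin{equation}\label{psix}
\psi_x:=\pi(e^{-x})\psi_R=e^{-\mu\cdot x}\exp\Big\{\sum_{k,i}\xi_R^{(i)}e^{x_i-x_{i+1}}y_{k,i}\Big\}.
\end{equation}
The spaces $\CL\psi_L$ and $\CL\psi_x$ are $U(\gl(N))$-modules by Proposition \ref{meas}(ii). Following \cite{GKLO}, we pair them by
\begin{equation}\label{pair}
\langle\phi,\psi\rangle=\int_\Gamma\bar\phi\,\psi\,\omega,\qquad \bar\phi(T):=\overline{\phi(\bar T)} .
\end{equation}
The contour $\Gamma$ is a closed oriented submanifold of $\CC^m$, of real dimension $m$ and without boundary. It may instead lie in the torus $(\CC/2\pi\imath\mathbb{Z})^m$, provided $\bar\psi_L$ has a single-valued branch on it.

We call $\Gamma$ \emph{admissible} if the pairing converges absolutely. More precisely, for each $P\in\CL$ the function $P\bar\psi_L\psi_x$ should have, locally uniformly in $x$, a majorant integrable for the Euclidean volume of $\Gamma$. Here $x$ may be restricted to an open subset of $\RR^N$. If all $\xi_L^{(j)},\xi_R^{(j)}$ have negative real part, then $\RR^m$ is admissible for all $x$ (Appendix B).

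\begin{lem}\label{inv}
If $\Gamma$ is admissible, then $\langle\phi,\pi(X)\psi\rangle=-\langle\pi(X)\phi,\psi\rangle$ for all $X\in\gl(N,\RR)$, $\phi\in\CL\psi_L$ and $\psi\in\CL\psi_x$.
\end{lem}

\Pf Since $\bar\mu+\mu=-2\rho$, parts (ii) and (iii) of Proposition \ref{meas} give
\[
\big(\overline{\pi(X)\phi}\;\psi+\bar\phi\;\pi(X)\psi\big)\,\omega
=\big(\pi_{-2\rho}(X)(\bar\phi\psi)\big)\,\omega=d(\bar\phi\psi\,\iota_{v_X}\omega).
\]
The integral of this form over $\Gamma$ is zero by Stokes' theorem (Appendix B).
\QED

\subsection{The matrix element}

For $c\in U(\gl(N))$ put
\begin{equation}\label{mel}
\Psi^c(x)=e^{-\rho\cdot x}\langle\psi_L,\pi(e^{-x})\pi(c)\psi_R\rangle,\qquad \Psi_\lambda=\Psi^1 .
\end{equation}
For admissible $\Gamma$, Proposition \ref{Whit}, differentiation under the integral sign and Lemma \ref{inv} give, in this order,
\begin{equation}\label{rules}
\begin{gathered}
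\Psi^{c\,e_{j,j+1}}=\xi_R^{(j)}\Psi^c,\qquad
\Psi^{e_{j,j}\,c}=-\Big(\frac{\partial}{\partial x_j}+\rho_j\Big)\Psi^c,\\
\Psi^{e_{j+1,j}\,c}=-\bar\xi_L^{(N-j)}e^{x_j-x_{j+1}}\Psi^c .
\end{gathered}
\end{equation}
Write $c$ in the Poincar\'e--Birkhoff--Witt order, with lowering operators on the left and raising operators on the right. Then (\ref{rules}) turns $\Psi^c$ into $H_c\Psi_\lambda$, where $H_c$ is a differential operator independent of $\lambda$ and $\Gamma$. The operators $H_c$ with $c$ central are the Hamiltonians of the open Toda chain, as defined in \cite{Ko1} and \cite[Section 3.1]{GKLO}.

\begin{te}[{\cite[Theorem 3.1]{GKLO}}]\label{main}
For every contour $\Gamma$ on which it converges, the matrix element $\Psi_\lambda(x)=e^{-\rho\cdot x}\langle\psi_L,\pi(e^{-x})\psi_R\rangle$ equals
\begin{equation}\label{result}
\begin{aligned}
\int_{\Gamma_x}\exp\Big\{&\frac{\imath}{\hbar}\sum_{k=1}^N\lambda_k\Big(\sum_{i=1}^kT_{k,i}-\sum_{i=1}^{k-1}T_{k-1,i}\Big)\\
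&+\sum_{k,i}\Big(\bar\xi_L^{(k+1-i)}e^{T_{k+1,i}-T_{k,i}}+\xi_R^{(i)}e^{T_{k,i}-T_{k+1,i+1}}\Big)\Big\}\,dT ,
\end{aligned}
\end{equation}
where now $T_{N,i}=x_i$, and $\Gamma_x$ is the translate of $\Gamma$ by $T_{k,i}\mapsto T_{k,i}+x_i$. If $\Gamma$ is admissible, $\Psi_\lambda$ is a common eigenfunction of all Toda Hamiltonians. For $\xi_L^{(j)}=\xi_R^{(j)}=-\hbar^{-1}$ one can take $\Gamma=\Gamma_x=\RR^m$, and {\rm(\ref{result})} becomes Givental's integral {\rm(\ref{Giv})}.
\end{te}

\Pf In (\ref{psi}) we have $S_N=0$, so $\sum_k\rho_k(S_k-S_{k-1})=S_1+\cdots+S_{N-1}$. Thus the $\rho$-part of $\bar\psi_L$ cancels the density of $\omega$. Using (\ref{psix}) and $\mu+\rho=-\imath\lambda/\hbar$, we get
\[
\Psi_\lambda(x)=\int_\Gamma\exp\Big\{\frac\imath\hbar\sum_{k=1}^N\lambda_k(S_k-S_{k-1}+x_k)
+\sum_{k,i}\Big(\bar\xi_L^{(k+1-i)}z_{k,i}+\xi_R^{(i)}e^{x_i-x_{i+1}}y_{k,i}\Big)\Big\}\,dT .
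\]
Take $T_{k,i}+x_i$, $1\le i\le k\le N$, as the new array. The quantities $S_k-S_{k-1}+x_k$, $z_{k,i}$ and $e^{x_i-x_{i+1}}y_{k,i}$ are its $S_k-S_{k-1}$, $z_{k,i}$ and $y_{k,i}$. This is (\ref{result}).

A central element $c$ acts in $\pi$ by a scalar $c(\mu)$. Hence $H_c\Psi_\lambda=\Psi^c=c(\mu)\Psi_\lambda$.
\QED

For example, the Casimir element $c=\sum_j(e_{j,j}+\rho_j)^2+2\sum_{i<j}e_{j,i}e_{i,j}$ acts by $\sum_j(\mu_j+\rho_j)^2=-\hbar^{-2}\sum_j\lambda_j^2$. By (\ref{rules}),
\[
H_c=\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}-2\sum_{j=1}^{N-1}\bar\xi_L^{(N-j)}\xi_R^{(j)}e^{x_j-x_{j+1}} .
\]
So the integral (\ref{Giv}) is an eigenfunction of (\ref{H}) with eigenvalue $\frac12\sum_j\lambda_j^2$.

\subsection{Relation to earlier derivations}

The theorem, the coordinates, the vectors (\ref{psi}) and the form $\omega$ are those of \cite{GKLO}. The rectangular matrix $Y_k'D_{k+1}$ also occurs there, as a block of the matrix denoted $\tilde U_{k+1}$. The description of the Whittaker vectors on two opposite open cells is standard and is used in \cite{GKMMMO}, \cite{GLO}, \cite{Ri2}, \cite{La}. The rules (\ref{rules}) are Kostant's.

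As a statement, Proposition \ref{key} is a known fact about the twist map of \cite{BFZ}. A version in terms of minors is \cite[Proposition 2.3]{OC}, and related factorizations in Givental's coordinates appear in \cite[Section 9]{Ri1} and \cite{Lu}. What we add is its proof by deleting a row, which we have not found in the literature, and the resulting derivation of the theorem.

This one induction replaces both appendices of \cite{GKLO}. It also replaces the evaluation of minors in \cite[Section 3.3]{GKLO} and \cite{GLO}. The proofs in \cite{Ri2}, \cite{La} rely on the invariance of the logarithmic volume form under braid moves, and need a further computation to reach Givental's coordinates. Here there is one chart throughout, and the measure is found from one column of a bidiagonal matrix.

\section{Conclusions}

The integrand of (\ref{Giv}) is contained in the equality $u=bwn$. The terms $y_{k,i}$ come from a character of $u$, the terms $z_{k,i}$ from a character of $n$, and the linear term from the diagonal of $b$. The induction in Proposition \ref{key} adds one row of the array at a time, just as the recursion operator of \cite[Section 4]{GKLO} does. The argument is specific to $\gl(N)$ and makes no claim about the other groups treated in \cite{GLO}, \cite{Ri2}, \cite{La}.

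\appendix

\section{Appendix: the invariant measure}

Here we prove Proposition \ref{meas}.

(i) Put $\theta_k=du_k\,u_k^{-1}$ and $\hat u_k=\diag(u_k,1)$. By (\ref{rec}),
\[
\theta_{k+1}=\diag(\theta_k,0)+\hat u_k\,(dY_k\,Y_k^{-1})\,\hat u_k^{-1}.
\]
The first $k$ entries of the last column of $\theta_{k+1}$ form the vector $u_ka$, where
\[
a_i=dy_{k,i}\,(Y_k^{-1})_{i+1,k+1}=\pm\, y_{k,i+1}\cdots y_{k,k}\,dy_{k,i}.
\]
Since $\det u_k=1$, their wedge product is $\pm\bigwedge_{i=1}^k (y_{k,i})^i\,d\log y_{k,i}$. The upper left $k\times k$ block of $\theta_{k+1}$ agrees with $\theta_k$ modulo the forms $dy_{k,1},\ldots,dy_{k,k}$. By induction the volume form is $\pm\bigwedge_{k,i}(y_{k,i})^i\,d\log y_{k,i}$. The linear change from $T_{k,i}$ to $\log y_{k,i}$ is unitriangular, and each $e^{T_{k,i}}$ enters $\prod_{k,i}(y_{k,i})^i$ with exponent $i-(i-1)=1$. This proves (i).

(ii) Write $uXu^{-1}=\beta+\nu$, with $\beta$ lower triangular and $\nu$ strictly upper triangular. Then $ue^{\epsilon X}=e^{\epsilon\beta}e^{\epsilon\nu}u+O(\epsilon^2)$. This gives the stated formula, with $v_X$ determined by the linear system $(du\,u^{-1})(v_X)=\nu$. The coefficients and the right side of the system lie in $\CL$. By (i) its determinant is a monomial, so its solution lies in $\CL$ as well.

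(iii) The form $\Omega=\bigwedge_{i<j}(dg\,g^{-1})_{i,j}$ on $G$ is right invariant. For $g=b'u$ with $b'\in B_-$ we have $dg\,g^{-1}=db'\,b'^{-1}+b'(du\,u^{-1})b'^{-1}$. Conjugation by $b'$ acts on matrices modulo lower triangular ones with determinant $\prod_{i<j}b'_{ii}/b'_{jj}=\chi_{2\rho}(b')$. Hence, with a suitable order of the factors, $\Omega=\chi_{2\rho}(b')\,p^*\omega$, where $p(b'u)=u$.

Extend $F$ locally to $G$ by the character $\chi_{-2\rho}$. Then $F\Omega=p^*(F\omega)$. Differentiate this along the right translations by $e^{\epsilon X}$, which preserve $\Omega$ and whose generator projects to $v_X$. We find that $(\pi_{-2\rho}(X)F)\,\omega$ is the Lie derivative of $F\omega$ along $v_X$. By Cartan's formula this equals $d(F\iota_{v_X}\omega)$.
\QED

\section{Appendix: the integration contour}

\noindent{\it The real contour.} Let $T$ be real with $T_{N,i}=0$, and put $|T|=\max|T_{k,i}|$. Then
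\[
e^{T_{k,i}}=y_{k,i}\,y_{k+1,i+1}\cdots y_{N-1,N-1-k+i},\qquad e^{-T_{k,i}}=z_{k,i}\,z_{k+1,i}\cdots z_{N-1,i}.
\]
Each product has fewer than $N$ factors, so $\sum_{k,i}(y_{k,i}+z_{k,i})\ge e^{|T|/N}$. Suppose that all $\xi_L^{(j)},\xi_R^{(j)}$ have negative real part. Then for $P\in\CL$ and $x$ in a compact set there are constants $C,\delta>0$ with
\[
|P\bar\psi_L\psi_x|\le C\exp\big(C|T|-\delta e^{|T|/N}\big).
\]
Thus $\RR^m$ is admissible.

\medskip
\noindent{\it Boundary terms.} We use the usual cutoff argument (cf.\ \cite{Ga}). The form $\alpha=\bar\phi\psi\,\iota_{v_X}\omega$ of Lemma \ref{inv} and its differential have coefficients in $\CL\bar\psi_L\psi_x$. Both are therefore absolutely integrable on an admissible $\Gamma$. Let $\eta$ be a smooth compactly supported function equal to $1$ near the origin. Put $\eta_r(T)=\eta(T/r)$, or $\eta_r(T)=\eta({\rm Re}\,T/r)$ if $\Gamma$ lies in the torus. Then $\eta_r$ has compact support on $\Gamma$ and $d\eta_r=O(1/r)$, so
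\[
\int_\Gamma d\alpha=\lim_{r\to\infty}\int_\Gamma\eta_r\,d\alpha=-\lim_{r\to\infty}\int_\Gamma d\eta_r\wedge\alpha=0 .
\]
This completes the proof of Theorem \ref{main}.

\medskip
\noindent{\it Remark.} The proof did not need the pairing to be non-degenerate, and for some contours it is zero. In Givental's case, $\Gamma=\RR^m$ and $\xi_L^{(j)}=\xi_R^{(j)}=-\hbar^{-1}$, one can see as follows that $\Psi_\lambda\not\equiv0$. Take $x_i=s(N-2i)$ in (\ref{Giv}) and substitute $T_{k,i}\to T_{k,i}+s(k-2i)$. This multiplies every $y_{k,i}$ and $z_{k,i}$ by $e^s$, so
\[
|\Psi_\lambda(x)|=\Big|\int_{\RR^m}e^{\imath\ell(T)}\exp\big(-e^sW(T)/\hbar\big)\,dT\Big|,
\]
where $\ell$ is a real linear form and $W=\sum_{k,i}(y_{k,i}+z_{k,i})$ with $T_{N,i}=0$. The function $W$ is strictly convex and proper. As $s\to\infty$, the normalized measure $\exp(-e^sW/\hbar)\,dT$ concentrates at its minimum, so the integral is non-zero for large $s$.

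Since $\Psi_\lambda$ is real analytic, some Taylor coefficient at $x=0$ is non-zero. Hence the pairing does not vanish on $U(\gl(N))\psi_L\times U(\gl(N))\psi_R$. By Kostant's theorem \cite{Ko2}, a module generated by a Whittaker vector for a non-singular character is irreducible if the center acts on it by scalars. The pairing of these two modules is therefore non-degenerate.

\end{document}
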